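\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\e}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\pth}[1]{\left(#1\right)}

\title{Heavy Mnets, Containers, and Uniform Brackets by Peeling}
\author{Claude}
\date{Autonomous unpublished manuscript}

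\begin{document}
\maketitle

\begin{abstract}
Dutta, Ghosh and Moran showed that if all projections of a set system have small
\emph{Mnets} of some fixed heaviness, then the system has small Mnets of every heaviness
and its complement has small \emph{containers}. If the complement satisfies the same
hypothesis, there are also small \emph{uniform brackets}. We give a half-page proof of this
theorem, with better bounds. For brackets there is an even shorter argument, which uses
neither packings nor VC dimension and handles semi-algebraic systems without polynomial
partitioning. We also show that two statements of the original paper need correction. One
packing radius is stated incorrectly for part of the parameter range, and halfspaces in
$\R^d$ do not always have containers of size $(2/\e)^{O(d)}$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

When structures from different fields turn out to be equivalent, one hopes for a reason
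short enough to be remembered in all of them. This article offers such a reason for the
connection, discovered by Dutta, Ghosh and Moran~\cite{DGM22}, between three ways of
approximating a family of sets. We first recall the three notions. Throughout, $(X,\calR)$
is a set system with $|X|=n$, and the members of $\calR$ are called \emph{ranges}.

\emph{Brackets} approximate a range from both sides. A family $\calB\subseteq 2^X$ is an
\emph{$\e$-bracket} if every range $R$ satisfies
\[
  B^-\subseteq R\subseteq B^+ \quad\text{and}\quad |B^+\setminus B^-|\le \e n
\]
for some $B^-,B^+\in\calB$. Brackets are a classical tool of empirical process theory.
Haghtalab, Roughgarden and Shetty~\cite{HRS20} applied them to smoothed online learning.

\emph{Containers} approximate from outside. An \emph{$\e$-container} is a family that
includes, for every range $R$, a set $C\supseteq R$ with $|C\setminus R|\le\e n$.
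Braverman, Kol, Moran and Saxena~\cite{BKMS21} defined them for use in distributed learning,
and constructed $\e$-containers of size $(d/\e)^{O(d)}$ for halfspaces in $\R^d$.

\emph{Mnets}, or combinatorial Macbeath regions, approximate from inside. A
\emph{$\lambda$-heavy $\eta$-Mnet} is a family that includes, for every range $R$ with
$|R|\ge\eta n$, a set $M\subseteq R$ with $|M|\ge\lambda|R|$. The notion is due to Mustafa
and Ray~\cite{MR14}. Dutta, Ghosh, Jartoux and Mustafa~\cite{DGJM19} used polynomial
partitioning to build Mnets of a small constant heaviness for semi-algebraic systems.

Section~\ref{sec:outline} outlines our results and compares them with earlier work.
Section~\ref{sec:background} collects the background, Section~\ref{sec:general} gives the
general statements, and Section~\ref{sec:proofs} proves them. The main theorem needs only
the first two proofs of that section.

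\section{Related work and outline of our results}
\label{sec:outline}

Our contribution has two parts, a simplification and a correction. The main theorem
of~\cite{DGM22} is its Theorem~4.4, on Mnets of arbitrary heaviness, from which its
Theorem~4.5 on containers and Corollary~4.6 on brackets are derived.\footnote{We use the
numbering of the arXiv version.} The hypothesis, called Property~$\M$, provides a
$\Lambda$-heavy $\frac12$-Mnet of size at most $m$ in every projection. The only earlier
proof we know is the original one. It dualizes Mnets into containers, builds containers for
small ranges by a recursion with a varying Mnet threshold, and splits the ranges into narrow
size classes. A bootstrapping lemma then treats each class by complementing inside the
members of a packing and dualizing back.

We keep two ideas from that proof. One is to work inside a nearby range $P$, as was already
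done in~\cite{DGJM19}, and the other is to remove Mnet members repeatedly. The rest is
replaced by one observation. Peel subsets of a range $R$ off $P$ for as long as $R$ occupies
half of what is left. \emph{If this process stops, the part of $R$ not yet peeled is smaller
than $R\sd P$.} So being near $P$ yields an approximation from inside with the same error.
It remains to choose the sets $P$ greedily, largest first, as in Vitali's covering lemma.
The duality lemma, the small-set containers and the bootstrapping lemma all disappear, and
size classes play no part in the construction.

The first correction concerns the radius of the packings. For ranges of size about $r$,
Theorem~4.4 of~\cite{DGM22} is stated with packings of radius $\eta r$, whereas its proof
uses radius $(1-\lambda)r/4$. A larger radius gives a stronger theorem, and we obtain
$(1-\lambda)r$. This improves, for all parameters, on the bound reached by that proof, and
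it implies the stated bound whenever $\eta\le1-\lambda$. We do not prove the stated bound
for $\eta>1-\lambda$, because it can fail there (Proposition~\ref{prop:radius}).

\subsection{Bounds for Semi-algebraic Set Systems}

\paragraph{Mnets of arbitrary heaviness.}
Compared with~\cite[Theorem~2.1]{DGM22}, the exponent of $1/\eta$ is halved.

\begin{theorem}[Informal statement: Mnets]
\label{thm:inf-mnets}
A semi-algebraic set system of constant complexity in $\R^d$, with VC dimension $d_0\ge1$,
has a $\lambda$-heavy $\eta$-Mnet of size at most
\[
  \pth{\frac{2}{1-\lambda}}^{c_1d_0}\pth{\frac{c_2}{\eta}}^{d_0},
\]
where $c_1=c_1(d)$ and $c_2$ is absolute. (See Theorem~\ref{thm:semialg}(b).)
\end{theorem}

\paragraph{Containers and uniform brackets.}
If we may peel from both $R$ and its complement, one of the two always occupies half of what
is left. The process never stops, so no nearby range is needed
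(Theorem~\ref{thm:two-sided}). For semi-algebraic systems, the sets to be peeled come from
the Yao--Yao partition.

\begin{theorem}[Informal statement: Containers and brackets]
\label{thm:inf-brackets}
A semi-algebraic set system of constant complexity in $\R^d$ has an $\e$-bracket, and hence
an $\e$-container, of size at most $(2/\e)^{C}$, where $C=C(d)$.
(See Theorem~\ref{thm:semialg}(a).)
\end{theorem}

This recovers Theorem~2.2 and Corollary~2.4 of~\cite{DGM22} without any packing lemma or
polynomial partition. Combining linearization with the Yao--Yao partition is an idea of
Alon, Pach, Pinchasi, Radoi\v{c}i\'c and Sharir~\cite{APPRS05}. Repeated extraction of
homogeneous pieces is familiar from regularity lemmas, see for example~\cite{FPS23}. The
stability of brackets under set operations was used in~\cite{HRS20}.

\subsection{Halfspaces and Applications}

The second correction concerns Theorem~2.3 of~\cite{DGM22}. It asserts that halfspaces in
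$\R^d$ have $\e$-containers of size $(2/\e)^{O(d)}$, with an absolute constant in the
exponent. This is false already for $\e=1/4$.

\begin{theorem}[Lower bound for points and halfspaces]
\label{thm:halfspaces}
For all $d\ge3$ and $0<\e\le1/4$ there is a finite set $X\subset\R^d$ on which every
$\e$-container for halfspaces has at least $\big(\sqrt d/(6\e)\big)^{d-1}$ members.
\end{theorem}

Thus the bound $(d/\e)^{O(d)}$ of~\cite{BKMS21} is optimal up to the constant in the
exponent. The derivation in~\cite{DGM22} assumes that the Mnets of~\cite{MR14} give
$\Lambda=1/2$ with $m=2^{O(d)}$, and Theorems~\ref{thm:halfspaces}
and~\ref{thm:containers} together rule this out. The applications to distributed and online
learning in~\cite[Section~2.2]{DGM22} rest on the halfspace bound, so they would need
different proofs. We make no claim about them here.

\section{Notations, definitions, and background results}
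\label{sec:background}

\subsection*{Notations}

We assume that $X$ and $\calR$ are nonempty. The symmetric difference of $A$ and $B$ is
$A\sd B$. We write $\calR^{(c)}=\{X\setminus R: R\in\calR\}$. The \emph{projection} of
$\calR$ on $Y\subseteq X$ is the family of \emph{traces} $\calR_{|Y}=\{R\cap Y:R\in\calR\}$.
The \emph{VC dimension} is the largest $|Y|$ for which $\calR_{|Y}=2^Y$, and $d_0\ge1$
denotes an upper bound on it.

\subsection*{Definitions and background results}

\begin{definition}[Packing numbers]
A family of ranges is a \emph{$\delta$-packing} if $|R\sd R'|>\delta$ for all distinct
members $R,R'$. We write $p(\delta,l)$ for the largest size of a $\delta$-packing whose
members have at most $l$ elements each.
\end{definition}

\begin{definition}[Shallow cell complexity]
Let $\psi$ be non-decreasing in both arguments. The system has \emph{shallow cell
complexity} $\psi$ if, for all $l$ and all nonempty $Y\subseteq X$, at most
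$|Y|\,\psi(|Y|,l)$ traces on $Y$ have size at most $l$.
\end{definition}

\begin{definition}[Semi-algebraic systems]
For $X\subset\R^d$ and $\Delta\ge1$, the system is \emph{generated by $\Gamma_{d,\Delta,s}$}
if each range is given by a formula with at most $s$ unions, intersections and
complementations, applied to sets $\{x\in X:f(x)\ge0\}$ with $f$ a polynomial of degree at
most $\Delta$.
\end{definition}

None of our constructions uses the following theorem. It serves only to turn packing
numbers into explicit expressions.

\begin{theorem}[Packing lemmas of Haussler~\cite{H95} and Mustafa~\cite{M16}]
\label{thm:packing}
There is an absolute constant $c$ such that, for $0<\delta\le n$,
\[
  p(\delta,n)\le\pth{\frac{cn}{\delta}}^{d_0}
  \qquad\text{and}\qquad
  p(\delta,l)\le\frac{24d_0n}{\delta}\,\psi\pth{\frac{4d_0n}{\delta},\frac{12d_0l}{\delta}}.
\]
\end{theorem}

The next theorem is needed only for semi-algebraic systems. We use Lehec's version.

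\begin{theorem}[Yao--Yao partition~\cite{YY85,L09}]
\label{thm:yao}
Let $\mu$ be a finite Borel measure on $\R^D$ that vanishes on hyperplanes. There are $2^D$
closed convex cones with a common apex $z$, each of measure $2^{-D}\mu(\R^D)$, such that
every closed halfspace containing $z$ contains one of them.
\end{theorem}

The last one is needed only for Theorem~\ref{thm:halfspaces}. Let $\sigma$ be the uniform
probability measure on $S^{d-1}$, and let $v(\phi)$ be the measure of a cap of angular
radius $\phi$. Distances on the sphere are angular.

\begin{theorem}[L\'evy's isoperimetric inequality, see~\cite{MS86}]
\label{thm:levy}
Let $\phi,\beta>0$ with $\phi+\beta\le\pi$. If $K\subseteq S^{d-1}$ is closed and
$\sigma(K)\ge v(\phi)$, then the points within distance $\beta$ of $K$ have measure at least
$v(\phi+\beta)$.
\end{theorem}

\section{General Theorems}
\label{sec:general}

\subsection{Property $\M$: Mnets, Containers, and Brackets}

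Let $\Lambda\in(0,1)$ and let $m$ be a positive integer. We say that $(X,\calR)$ has
\emph{Property~$\M$ with parameters $(\Lambda,m)$} if every projection $(Y,\calR_{|Y})$ has
a $\Lambda$-heavy $\frac12$-Mnet of size at most $m$. The definition in~\cite{DGM22} asks
for a bound $M^*(\xi)$ at every threshold $\xi$. We need only $m=M^*(1/2)$. For
$\e\in(0,1)$, put
\[
  N(\e):=1+m+\dots+m^{t},\qquad
  \text{where $t$ is the least integer with }(1-\Lambda)^t\le\frac{\e}{2-\e}.
\]
For fixed $\Lambda$ and $m$, this is at most polynomial in $1/\e$. We start with the
observation from Section~\ref{sec:outline}.

\begin{lemma}[Peeling Lemma]
\label{lem:peel}
Let $(X,\calR)$ have Property~$\M$ with parameters $(\Lambda,m)$, and let $\e\in(0,1)$. For
each $P\subseteq X$ there is a family $\calU(P)$ of at most $N(\e)$ sets such that every
range $R$ with $|R|\le|P|$ contains some $U\in\calU(P)$ with
\[
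  |R\setminus U|\le\max\{\e|R|,\ |R\sd P|\}.
\]
\end{lemma}

A greedy choice of the sets $P$ gives the main theorem.

\begin{theorem}[Arbitrarily heavy Mnets]
\label{thm:main}
Let $(X,\calR)$ have Property~$\M$ with parameters $(\Lambda,m)$. Given
$\lambda,\eta\in(0,1)$, put $\e=1-\lambda$ and $r_k=(1+\e/4)^k\eta n$. Then there is a
$\lambda$-heavy $\eta$-Mnet $\calM$ with
\[
  |\calM|\le N(\e)\sum_{k\ge0:\ r_k\le n}p(\e r_k,\,r_{k+1})
  \qquad\text{and}\qquad
  |\calM|\le N(\e)\pth{\frac{c}{\e\eta}}^{d_0}.
\]
\end{theorem}

The same choice with a constant radius gives containers and brackets.

\begin{theorem}[$\e$-Containers]
\label{thm:containers}
If $(X,\calR^{(c)})$ has Property~$\M$ with parameters $(\Lambda,m)$ and $\e\in(0,1)$, then
$(X,\calR)$ has an $\e$-container of size at most
$N(\e)\,p(\e n,n)\le N(\e)(c/\e)^{d_0}$.
\end{theorem}

\begin{corollary}[$\e$-Uniform brackets]
\label{cor:brackets}
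Let $(X,\calR)$ and $(X,\calR^{(c)})$ have Property~$\M$ with parameters $(\Lambda,m)$ and
$(\Lambda,\bar m)$, and let $N,\bar N$ be the corresponding functions. For $\e\in(0,1)$,
there is an $\e$-bracket of size at most $\big(N(\e/2)+\bar N(\e/2)\big)\,p(\e n/2,n)$.
\end{corollary}

\begin{remark}[Comparison with~\cite{DGM22}]
\label{rem:compare}
Put $\ell=-\ln(1-\Lambda/2)\le\ln2$ and $\tau(\e)=1+\ell^{-1}\ln(1/\e)$. Since
$1-\Lambda\le e^{-2\ell}$ and $\e/(2-\e)\ge\e^2$, we have $t\le\tau(\e)\le\tau(\e/4)-2$.
Since also $\e/(2-\e)\ge\e/2$, we have $t+1\le1+\ln(8/\e)/(2\ell)$, which is at most
$\tau(\e)$ for $\e\le1/8$. For $m\ge2$ we have $N(\e)\le2m^t\le m^{t+1}$,
so\footnote{For $m=1$, the factor $N$ may be replaced by $1$ in Theorems~\ref{thm:main}
and~\ref{thm:containers} and Corollary~\ref{cor:brackets}. No pair $\{x,y\}$ can then carry
both traces $\{x\}$ and $\{y\}$, so the ranges form a chain. In the proofs, the smallest
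range assigned to $P$ can take the place of $\calU(P)$.}
\[
  N(\e)\le m^{\tau(\e/4)},\qquad N(\e)\le2m^{\tau(\e)},\qquad
  \text{and}\quad N(\e)\le m^{\tau(\e)}\ \text{ if }\e\le1/8.
\]
\begin{enumerate}
\item In our notation, the two bounds stated in~\cite[Theorem~4.4]{DGM22} are
\begin{equation}
\label{eq:stated}
  m^{\tau(\e/4)}\sum_{k\ge0:\ r_k\le n}p(\eta r_k,r_{k+1})
  \qquad\text{and}\qquad
  \frac{4\,m^{\tau(\e/4)}}{\e}\pth{\frac{c}{\eta^2}}^{d_0}.
\end{equation}
Theorem~\ref{thm:main} implies both when $\eta\le\e$. The proof in~\cite{DGM22} reaches the
first bound with $\e r_k/4$ in place of $\eta r_k$, and Theorem~\ref{thm:main} implies that
bound for all $\eta$ and $\e$.

\item The container bound in~\cite[Theorem~4.5]{DGM22} is $m^{\tau(\e)}$ times a sum of
packing numbers over size classes. The term of the top class alone is at least $p(\e n,n)$.
So Theorem~\ref{thm:containers} implies that bound for $\e\le1/8$. For larger $\e$ it does
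so up to a factor $2$, which the proof in~\cite{DGM22} also incurs. The same comparison,
made at $\e/2$, applies to brackets.
\end{enumerate}
\end{remark}

The bounds~\eqref{eq:stated} cannot be extended to all parameters.

\begin{proposition}[The stated radius is too large]
\label{prop:radius}
There are constants $\Lambda,d_0$ and a function $M^*$ with the following property. For all
large even $n$, some system on $n$ points has VC dimension at most $d_0$, every projection
of it has a $\Lambda$-heavy $\xi$-Mnet of size at most $M^*(\xi)$ for all $\xi\in(0,1)$, and
every $(1-1/n)$-heavy $\frac12$-Mnet for it has size $\Omega(n^{d_0-1})$. Yet both
expressions in~\eqref{eq:stated}, with $m=M^*(1/2)$, $\eta=1/2$ and $\e=1/n$, are
$O(n^{d_0-2})$.
\end{proposition}

Finally, brackets of polynomial size can be built with no packing at all, and under a weaker
hypothesis.

\begin{theorem}[Two-sided peeling]
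\label{thm:two-sided}
Let $\theta,\e\in(0,1)$. Suppose that each $Y\subseteq X$ has a family $\calH(Y)$ of at most
$b$ subsets such that every range contains, or is disjoint from, some $H\in\calH(Y)$ with
$|H|\ge\theta|Y|$. Then $(X,\calR)$ has an $\e$-bracket of size at most
$2\,(2b)^{\lceil\theta^{-1}\ln(1/\e)\rceil}$.
\end{theorem}

In the setting of Corollary~\ref{cor:brackets}, this hypothesis holds with $b=m+\bar m$ and
$\theta=\Lambda/2$, because $R$ or its complement contains half of $Y$.

\subsection{Semi-algebraic set systems and shallow cell complexity}

Here is the precise form of Theorems~\ref{thm:inf-mnets} and~\ref{thm:inf-brackets}. It
holds whichever of $\eta$ and $\e$ is larger.

\begin{theorem}[Bounds for semi-algebraic set systems]
\label{thm:semialg}
There is a constant $C=C(d,\Delta,s)$ such that, for all $\e,\eta\in(0,1)$, every system
generated by $\Gamma_{d,\Delta,s}$ with shallow cell complexity $\psi$ has
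\begin{enumerate}[(a)]
\item an $\e$-bracket, and hence an $\e$-container, of size at most $(2/\e)^C$;
\item a $(1-\e)$-heavy $\eta$-Mnet of size at most
\[
  \pth{\frac2\e}^{C}\min\left\{\pth{\frac{c}{\e\eta}}^{d_0},\ \Psi\right\},
  \qquad\text{where }\ \Psi=\frac{24d_0}{\eta^2}\,\psi\pth{\frac{4d_0}{\eta^2},\frac{15d_0}{\eta}}.
\]
\end{enumerate}
\end{theorem}

The Yao--Yao partition gives a poor value of $C$. To recover the exponents
of~\cite{DGM22}, one can instead take $\Lambda$ and $m$ from~\cite{DGJM19} and apply
Theorems~\ref{thm:main} and~\ref{thm:containers}.

\section{Proofs}
\label{sec:proofs}

The Peeling Lemma and the main theorem come first.

\begin{proof}[Proof of Lemma~\ref{lem:peel}]
For each $Y\subseteq X$, fix an Mnet $\calM(Y)\subseteq2^Y$ as in Property~$\M$. A
\emph{move} replaces a set $U\subseteq P$ by $U\cup M$ for some $M\in\calM(P\setminus U)$.
Let $\calU(P)$ consist of the sets reachable from $\emptyset$ in at most $t$ moves. There
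are at most $N(\e)$ of them.

Given $R$, let $\delta=\max\{\e|R|,|R\sd P|\}$. Start from $U=\emptyset$ and write
$Y=P\setminus U$. As long as $R$ contains at least half of $Y$, make a move with
$M\subseteq R$ and $|M|\ge\Lambda|R\cap Y|$, up to a total of $t$ moves. Since
$U\subseteq R$ throughout,
\[
  Y\setminus R=P\setminus R\qquad\text{and}\qquad|R\setminus U|=|R\setminus P|+|R\cap Y|.
\]
If we stop early, then $|R\cap Y|<|Y\setminus R|=|P\setminus R|$, so
$|R\setminus U|<|R\sd P|\le\delta$. If all $t$ moves are made, then
$|R\cap Y|\le q|R\cap P|$, where $q=\e/(2-\e)$. From $|R|\le|P|$ we get
$|R\setminus P|\le|R\sd P|/2\le\delta/2$, and so
\[
  |R\setminus U|\le(1-q)|R\setminus P|+q|R|\le\pth{\frac{1-q}{2}+\frac q\e}\delta=\delta.
  \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Scan the ranges of size at least $\eta n$ from largest to smallest. If the current range $R$
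satisfies $|R\sd P|\le\e|R|$ for a range $P$ kept earlier, assign $R$ to $P$. Otherwise keep
$R$ and assign it to itself. Let $\calP$ be the family of kept ranges. By
Lemma~\ref{lem:peel}, a range $R$ assigned to $P$ contains some $U\in\calU(P)$ with
$|R\setminus U|\le\e|R|$. Hence $\calM=\bigcup_{P\in\calP}\calU(P)$ is a $\lambda$-heavy
$\eta$-Mnet of size at most $N(\e)|\calP|$.

Distinct $P,P'\in\calP$ satisfy $|P\sd P'|>\e\min\{|P|,|P'|\}$. So at most
$p(\e r_k,r_{k+1})$ kept ranges have size in $[r_k,r_{k+1})$, and also
$|\calP|\le p(\e\eta n,n)\le(c/(\e\eta))^{d_0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:containers} and Corollary~\ref{cor:brackets}]
Run the same scan on all of $\calR^{(c)}$, with $\e n$ in place of $\e|R|$. Complementation
preserves symmetric differences, so at most $p(\e n,n)$ sets $P$ are kept. By
Lemma~\ref{lem:peel}, each member of $\calR^{(c)}$ contains a set $U$ from one of their
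families $\calU(P)$, and has at most $\e n$ points outside $U$. The sets $X\setminus U$ form
the required container.

For the corollary, take an $\e/2$-container for $\calR$ together with the complements of the
members of an $\e/2$-container for $\calR^{(c)}$.
\end{proof}

This completes the proof of the main results. We turn to the two-sided argument and to
semi-algebraic systems.

\begin{proof}[Proof of Theorem~\ref{thm:two-sided}]
Start from the pair $(B^-,B^+)=(\emptyset,X)$. A move picks $H\in\calH(B^+\setminus B^-)$
and either adds it to $B^-$ or deletes it from $B^+$. For each range $R$ with
$B^-\subseteq R\subseteq B^+$, one of these at most $2b$ moves preserves both inclusions and
multiplies $|B^+\setminus B^-|$ by at most $1-\theta$. So the members of the pairs reachable
in $\lceil\theta^{-1}\ln(1/\e)\rceil$ moves form an $\e$-bracket.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:semialg}]
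(a) Consider first the sets $\{x\in X:f(x)\ge0\}$. Embed $X$ in $\R^D$, where
$D=\binom{d+\Delta}{d}-1$, by the non-constant monomials of degree at most $\Delta$. As $X$
is finite, each of these sets is cut off by a hyperplane that misses $X$. Fix one hyperplane
for each set, and centre at each point of $X$ a ball that misses all these finitely many
hyperplanes.

Given $Y\subseteq X$, spread unit mass uniformly over the ball of each point of $Y$, and
apply Theorem~\ref{thm:yao}. Let $H_i$ consist of the points of $Y$ whose ball meets the
$i$-th cone, so that $|H_i|\ge2^{-D}|Y|$. Each fixed hyperplane has a cone in one of its two
closed sides, and the corresponding $H_i$ then lies on that side. Thus
Theorem~\ref{thm:two-sided} applies with $b=2^D$ and $\theta=2^{-D}$. Let $\calB_0$ be the
resulting $\frac{\e}{s+1}$-bracket.

A range $R$ is a Boolean function of $s+1$ sets of this kind. Enclose each of them in a pair
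from $\calB_0$, and let $Z$ be the union of the $s+1$ gaps $B^+\setminus B^-$. Then
$|Z|\le\e n$. The pairs and the Boolean function determine $Z$ and $R\setminus Z$. Hence the
sets $R\setminus Z$ and $R\cup Z$ form an $\e$-bracket of size at most
$2\cdot2^{2^{s+1}}|\calB_0|^{2(s+1)}\le(2/\e)^{C_0}$, for some $C_0=C_0(d,\Delta,s)$.

(b) A $\frac14$-bracket is a $\frac12$-heavy $\frac12$-Mnet. So (a), applied to the
projections, gives Property~$\M$ with $\Lambda=1/2$ and $m\le8^{C_0}$, and therefore
$N(\e)\le(2/\e)^{O(C_0)}$. The first bound now follows from Theorem~\ref{thm:main}. For the
second, suppose that $\eta\le\e$. By Theorem~\ref{thm:packing},
\[
  \sum_kp(\e r_k,r_{k+1})\le\sum_kp(\eta r_k,r_{k+1})
  \le\sum_{k\ge0}(1+\e/4)^{-k}\,\Psi\le\frac{5\Psi}{\e},
\]
and Theorem~\ref{thm:main} applies again. If $\eta>\e$, then the $\e^2$-bracket from (a) is
already a $(1-\e)$-heavy $\eta$-Mnet, and $\Psi\ge\psi(1,1)\ge1$.
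\end{proof}

The two counterexamples remain. Nothing above depends on them. The central step in the first
is the known deduction of the spherical Blaschke--Santal\'o inequality from isoperimetry,
see~\cite{GHS03}.

\begin{proof}[Proof of Theorem~\ref{thm:halfspaces}]
Define $\rho,\gamma>0$, with $\rho+\gamma<\pi/2$, by $\sin\rho=4\e\sqrt{2/d}$ and
$\sin(\rho+\gamma)=6\e/\sqrt d$. We need two estimates for caps:
\begin{equation}
\label{eq:caps}
  v(\pi/2-\rho)\le\tfrac12-\e,\qquad\text{and}\qquad
  v(\phi)\le\sin^{d-1}\phi\quad\text{for }\phi\le\pi/2.
\end{equation}
For uniform $x\in S^{d-1}$, Markov's inequality gives $\Pr[x_1^2\le2/d]\ge1/2$. The density
of $|x_1|$ at $h$ is proportional to $(1-h^2)^{(d-3)/2}$, which is non-increasing. Hence
$\Pr[|x_1|\le\sin\rho]\ge2\e$, and this is the first estimate. For the second, $v(\phi)$ is
proportional to $\int_0^{\sin\phi}y^{d-2}(1-y^2)^{-1/2}\,dy$. Rescaling $y$ by $\sin\phi$
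shows that $v(\phi)\le v(\pi/2)\sin^{d-1}\phi$.

Partition an open hemisphere into finitely many cells of equal measure and diameter less
than $\gamma$. (Cutting each spherical coordinate into many intervals of equal mass does
this.) Pick a point in each cell, and add the reflections of all cells and points in the
origin. This gives a set $X=-X$ of $n$ points, each with a cell of measure $1/n$. For
$u\in S^{d-1}$, the set $R_u=\{x\in X:\langle u,x\rangle>0\}$ is cut off by a halfspace and
has at most $n/2$ points. So an $\e$-container includes a set $C\supseteq R_u$ with
$|C|\le(\frac12+\e)n$.

Fix any $C\subseteq X$ of at most this size, and let $K$ be the closure of the union of the
cells of $X\setminus C$. Then $\sigma(K)\ge\frac12-\e\ge v(\pi/2-\rho)$. If
$R_u\subseteq C$, then $u$ is at distance at least $\pi/2$ from $X\setminus C$, and so at
distance more than $\pi/2-\gamma$ from $K$. By Theorem~\ref{thm:levy} and~\eqref{eq:caps},
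such $u$ have measure at most
\[
  1-v(\pi-\rho-\gamma)=v(\rho+\gamma)\le\big(6\e/\sqrt d\big)^{d-1}.
\]
Every $u$ is served by some member of the container, and the bound follows.
\end{proof}

The second counterexample uses the random complexes of Bukh and Goaoc~\cite{BG}, which have
many faces but few on any small vertex set. We include their short construction.

\begin{proof}[Proof of Proposition~\ref{prop:radius}]
Fix a sufficiently large integer $j\ge3$, and put
\[
  \kappa=2^{-14},\quad\Lambda=1-\kappa,\quad d_0=w=2^{16}j,\quad
  L=2w/\kappa=2^{31}j,\quad T=(L+2)2^w,\quad m=2^{w-7j}.
\]

\emph{The system.} Split $X$ into halves $A$ and $B$. Mark each nonempty subset of $B$
independently with probability $n^{-1/2^w}$. Let $\calS$ consist of the $w$-subsets of $B$
all of whose nonempty subsets are marked. A given $w$-subset is in $\calS$ with probability
at least $1/n$. The probability that some $L$-subset of $B$ contains $T$ marked sets is at
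most $n^L2^{2^L}n^{-(L+2)}=O(n^{-2})$. So there is an outcome in which this does not happen
and
\[
  |\calS|\ge\binom{n/2}{w}\big(n^{-1}-O(n^{-2})\big)=\Omega(n^{w-1}).
\]
Fix it, and call the subsets of members of $\calS$ \emph{faces}. Any $L$ or fewer points
contain at most $T$ faces. Let $\calR=\{A\cup S:S\in\calS\}$, which has VC dimension at most
$w$. All ranges have size $n/2+w<n$, so a $(1-1/n)$-heavy $\frac12$-Mnet must include every
range.

\emph{Its projections.} A trace on $Y$ is the union of $Y\cap A$ and a face. If
$|Y|\ge w/(\kappa\xi)$, then $\{Y\cap A\}$ is a $\Lambda$-heavy $\xi$-Mnet, and otherwise
$2^Y$ is one. This gives a bound $M^*(\xi)$ independent of $n$. We claim that we may take
$M^*(1/2)=m$. The two choices just made handle $|Y|\ge L$ and $|Y|\le w/2$. So let
$w/2<|Y|<L$. A trace of size at least $|Y|/2$ has more than $j/\kappa$ points, and may
therefore lose $j$ of them. It is enough to select at most $m$ faces so that each face in
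$Y$ becomes a selected face after deleting at most $j$ points. Their unions with $Y\cap A$
then form the Mnet.

Select all faces in $Y$ of size at most $2^8j$. There are at most
$(e\,2^{23})^{2^8j}\le2^{w/2}$ of them. From any larger face, $j$ points can be deleted in
at least $\binom{2^8j}{j}\ge2^{8j}$ ways, and each result is one of the at most $T$ faces in
$Y$. Select $\lceil T2^{-8j}\ln(2T)\rceil$ further faces in $Y$ independently and uniformly.
A given larger face is left unserved with probability at most $1/(2T)$, so some selection
serves all of them. In total we have selected $2^{w/2}+O(j^2)\,2^{w-8j}\le m$ faces, as
claimed.

\emph{The stated bounds.} We have
$\log_2\frac1{1-\Lambda/2}=1-\log_2(1+\kappa)\ge1-6j/w$. Therefore
\[
  m^{\tau(\e/4)}\le m\,(4n)^{w(w-7j)/(w-6j)}\le m\,(4n)^{w-j}=O(n^{w-3}).
\]
The sum in~\eqref{eq:stated} has $O(n)$ terms, each at most $(4c)^w$ by
Theorem~\ref{thm:packing}. Hence both expressions in~\eqref{eq:stated} are $O(n^{w-2})$.
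\end{proof}

\end{document}
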